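# Disordered fuzzy crystals: A Debye–Einstein law for the low-temperature specific heat

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the low-temperature specific heat of a harmonic solid with noncommuting coordinates, to all orders in the noncommutativity. The vector $\vec\theta_j$ may vary arbitrarily from site to site, and the underlying rigid network may itself be disordered. We prove that the specific heat is that of the commutative network plus one Einstein oscillator of frequency $\Omega_j=\hbar/(M_j|\vec\theta_j|)$ per site. The relative error is $O(1/\ln^2(T_D/T))$, uniformly over all fields $\vec\theta_j$, and this rate is optimal. The law gives a boson peak with explicit position and height. For broadly distributed, isotropic noncommutativity we also obtain a term linear in $T$ and a correction to the $T^3$ term, with exact coefficients. For Cauchy disorder the density of states follows in closed form.

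These results extend and correct the fuzzy crystal theory of Cardoso e Bufalo, Bufalo and Tureanu. The flat band obtained there at weak noncommutativity is absent from the exact spectrum. A flat band does form at strong noncommutativity, at a different frequency.

## 1 Introduction

The specific heat of glasses departs from Debye's law in three ways at low temperature. It contains a term linear in $T$, its $T^3$ coefficient exceeds the acoustic value, and $C/T^3$ has a maximum, called the boson peak [1, 2]. The linear term is usually assigned to tunneling systems [3]. One common explanation of the peak is the coupling of sound to local oscillators, an idea that goes back to the resonant modes of heavy impurities [4] and is still being developed [5].

Cardoso e Bufalo, Bufalo and Tureanu [6], building on [7], proposed to encode the disorder of a glass in noncommuting coordinates. Their "fuzzy crystal" is a simple cubic lattice with spring frequency $\omega_0$, in which every second atom carries the same noncommutativity $\theta$. They expanded to second order in $R=M\theta\omega_0/\hbar$ and extended the dispersion along one axis to all directions. This gave a van Hove singularity at $\omega_{\rm div}=R\omega_0$, which they identified with the boson peak.

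In this paper we treat the fuzzy crystal without an expansion in $R$, without periodicity and without imposing isotropy by hand. The main result is

$$
C(T)=\big[C_0(T)+C_E(T)\big]\left[1+O\!\left(\frac1{\ln^2(T_D/T)}\right)\right]. \tag{1.1}
$$

Here $C_0$ and the Debye temperature $T_D$ belong to the commutative solid, and $C_E$ is the specific heat of independent oscillators with frequencies $\hbar/(M_j|\vec\theta_j|)$. The error bound does not depend on the size, orientation, concentration or correlations of the $\vec\theta_j$. The characteristic frequency is therefore of order $\omega_0/R$, and we show that no flat band occurs at $R\omega_0$ for the parameters of [6].

Exact spectra are known for a single noncommutative oscillator [8]. Homogeneous chains [9] and Einstein crystals with Snyder-type algebras [10] have also been studied. Adding Debye and Einstein terms is standard in calorimetry, and is natural for dilute resonators. The content of (1.1) is that it remains valid when the resonators are dense, clustered and strongly hybridized with sound. We know of no earlier bound of this kind. Our tools are classical: a Hermitian auxiliary problem for bosonic modes (see [11]), the perturbation determinant with its first-order term removed [12], and Lloyd's average over Cauchy disorder [13].

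In Sec. 2 we derive an exact formula for the number of modes, and in Sec. 3 we define the model. In Sec. 4 we analyze the density of states and obtain the basic estimate. In Sec. 5 we prove (1.1) and derive the boson peak and the linear term. Sec. 6 contains our conclusions.

## 2 Vibrations with noncommuting coordinates

Consider $N$ motifs with masses $M_j$, whose displacements and momenta satisfy

$$
[\hat u_j^a,\hat u_l^b]=i\delta_{jl}\,\epsilon^{abc}\theta_j^c,\qquad
[\hat u_j^a,\hat p_l^b]=i\hbar\,\delta_{jl}\delta^{ab},\qquad
[\hat p_j^a,\hat p_l^b]=0 . \tag{2.1}
$$

The Hamiltonian is

$$
\hat H=\sum_j\frac{\hat p_j^2}{2M_j}+\frac12\,\hat u\cdot\Phi\,\hat u , \tag{2.2}
$$

with $\Phi$ real, symmetric and positive definite. We call the system with all $\vec\theta_j=0$ the *host*. Its frequencies $w_\alpha$ are the square roots of the eigenvalues of $D=M^{-1/2}\Phi M^{-1/2}$.

Let $\xi=M^{1/2}\hat u$ and $\eta=M^{-1/2}\hat p$, and let $A$ be block diagonal with blocks $A_j^{ab}=M_j\epsilon^{abc}\theta_j^c/\hbar$. The shifted coordinates $\xi+\frac12A\eta$ commute and are canonically conjugate to $\eta$. Thus $\hat H$ is a positive quadratic form in canonical variables. By Williamson's theorem [14], it is a sum of $3N$ independent oscillators. Their frequencies $\omega_\alpha$ are those of the Heisenberg equations

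$$
\dot\xi=\eta+AD\xi,\qquad \dot\eta=-D\xi . \tag{2.3}
$$

In terms of the Hermitian matrix $B=-iA$, the characteristic polynomial of (2.3) is

$$
\prod_{\alpha=1}^{3N}(\omega_\alpha^2-z^2)=\det\big[(1-zB)D-z^2\big]. \tag{2.4}
$$

Each site with $\vec\theta_j\ne0$ supports two normalized eigenvectors of $B$ with nonzero eigenvalues, the circular polarizations about $\vec\theta_j$:

$$
Be_j=\frac{e_j}{\Omega_j},\qquad B\bar e_j=-\frac{\bar e_j}{\Omega_j},\qquad
\Omega_j=\frac{\hbar}{M_j|\vec\theta_j|}. \tag{2.5}
$$

From now on, sums over $j$ run over these sites, and $\Omega_j=\infty$ at the others. For a function $\varphi$ we write $\langle\varphi(D)\rangle_j=e_j^\dagger\varphi(D)e_j$. Since $\varphi(D)$ is a symmetric matrix, $\bar e_j$ gives the same value.

Let $\mathcal N(\omega)$, $\mathcal N_0(\omega)$ and $\mathcal N_E(\omega)$ count the $\omega_\alpha$, the $w_\alpha$ and the $\Omega_j$ below $\omega$, respectively. Dividing (2.4) by its value at $z=0$ gives

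$$
\prod_\alpha\Big(1-\frac{z^2}{\omega_\alpha^2}\Big)=\det(1-zB-z^2D^{-1})=\det(1-z\mathcal H),\qquad
\mathcal H=\begin{pmatrix}B&D^{-1/2}\\ D^{-1/2}&0\end{pmatrix}.
$$

The Hermitian matrix $\mathcal H$ therefore has eigenvalues $\pm1/\omega_\alpha$. Hence $\mathcal N(\omega)=n_+(\mathcal H-1/\omega)$, where $n_+$ is the number of positive eigenvalues. Taking the Schur complement of the negative lower block, we obtain

$$
\mathcal N(\omega)=n_+\!\left(B+\omega D^{-1}-\frac1\omega\right). \tag{2.6}
$$

## 3 Disordered fuzzy crystal model

The model is defined by the following assumptions:

- The vectors $\vec\theta_j$ are arbitrary.

- The host is *rigid*: there is a frequency $\omega_*$, independent of $N$, such that for all sites and all $\omega$
$$
\|(D^{-1})_{jj}\|\le\omega_*^{-2},\qquad \mathcal N_0(\omega)\le N(\omega/\omega_*)^3 . \tag{3.1}
$$
Here $(D^{-1})_{jj}$ is a $3\times3$ diagonal block.

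- The host obeys Debye's law: in the limit $N\to\infty$, we have $\mathcal N_0(\omega)/N\sim3(\omega/\omega_D)^3$ as $\omega\to0$.

A Bravais crystal with $D(\mathbf k)\ge v^2|\mathbf k|^2$ satisfies (3.1), because the number of nonzero wave vectors with $|\mathbf k|\le q$ is at most a constant times $Nq^3$. The three uniform translations are pinned at the top of the spectrum by a term of rank three in $\Phi$. By (2.6), the strength of this pinning affects $\mathcal N$ by at most three.

Condition (3.1) also holds for every disordered network with bounded masses and $\Phi\ge\text{const}\cdot\Phi_{\rm crystal}$. This follows from the monotonicity of the matrix inverse and the min–max principle.

In asymptotic statements, $N\to\infty$ is taken first, along any sequence for which the distributions of frequencies converge. Secs. 4.1 and 4.2 use neither rigidity nor Debye's law.

## 4 Debye–Einstein theory for the specific heat

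We measure $C$ in units of $k_B$ and put $t=k_BT/\hbar$. Then

$$
C=\sum_\alpha c(\omega_\alpha/t)=\int_0^\infty\mathcal N(xt)\,|c'(x)|\,dx,\qquad c(x)=\frac{(x/2)^2}{\sinh^2(x/2)} . \tag{4.1}
$$

The same formula with $\mathcal N_0$ or $\mathcal N_E$ defines $C_0$ or $C_E$. Since $-c'/c=\coth(x/2)-2/x$ lies between 0 and 1,

$$
|c'(x)|\le c(x),\qquad c(x)\ge e^{-x}. \tag{4.2}
$$

### 4.1 Density of states for weak fuzziness

Let $b=\max_j\Omega_j^{-1}$. Inserting $-b\le B\le b$ into (2.6) gives, for $b\omega<1$,

$$
\mathcal N_0\!\left(\frac{\omega}{\sqrt{1+b\omega}}\right)\le\mathcal N(\omega)\le\mathcal N_0\!\left(\frac{\omega}{\sqrt{1-b\omega}}\right). \tag{4.3}
$$

The roots of (2.4) depend continuously on $D$, so this bound extends to hosts with zero modes.

For the lattice of [6], $b=\sqrt3R/\omega_0$ and $\mathcal N_0(\omega)/3N=(2/\pi)\arcsin(\omega/2\omega_0)$. The dispersion relations of [6] place an entire acoustic branch below $\omega_{\rm div}$, that is, at least a third of all modes. With the values of $R$ fitted there, (4.3) gives the following fractions of modes below $\omega_{\rm div}$.

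| Material | $R$ | Host | Exact fuzzy crystal |
|---|---|---|---|
| a-GeO$_2$ | 0.0697 | 2.22% | between 2.20% and 2.23% |
| Ba$_8$Ga$_{16}$Sn$_{30}$ | 0.290 | 9.3% | between 8.6% and 10.1% |

The flat band at $\omega_{\rm div}$ is therefore absent. An isotropic host would not restore it, since (4.3) holds for every $D$, and $b\,\omega_{\rm div}=\sqrt3R^2$.

The discrepancy arises because [6] solves the equations of the two sublattices separately, each with a common amplitude on all sites. For a uniform displacement, Eqs. (4.3) and (4.13) of that paper reduce to $\ddot U^x=\pm R\omega_0(\dot U^y-\dot U^z)$, with opposite signs. The mode at $\sqrt3R\omega_0$, whose repulsion flattens the acoustic branch, cannot satisfy both. In addition, the density of states (5.1) of [6] diverges as $|\omega-\omega_{\rm div}|^{-5/2}$, so its specific heat integral does not converge as written.

### 4.2 Density of states for arbitrary fuzziness

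When some $\Omega_j$ lie in the thermal range, (4.3) is no longer useful. We work instead with the smoothed mode count

$$
\Psi(r)=\sum_\alpha\arctan\frac{r^2}{\omega_\alpha^2}=-\sum_\alpha\arg\Big(1-\frac{z^2}{\omega_\alpha^2}\Big),\qquad z=re^{i\pi/4}, \tag{4.4}
$$

and define $\Psi_0$ and $\Psi_E$ in the same way from the $w_\alpha$ and the $\Omega_j$. Introduce

$$
\chi_j=\langle D^{-1}\rangle_j,\qquad
\nu_j(r)=\Big\langle\frac{r^4}{D(D+r^2)}\Big\rangle_j,\qquad
s_j(r)=\frac{r^2}{r^2+\Omega_j^2}. \tag{4.5}
$$

We shall prove that, *for every $D>0$ and every field $\vec\theta_j$,*

$$
\left|\Psi-\Psi_0-\Psi_E-\sum_j\chi_j\Big(\frac{2\Omega_j^4r^2}{\Omega_j^4+r^4}-2r^2\Big)\right|\le20\sum_js_j(r)\,\nu_j(r). \tag{4.6}
$$

*Factorization.* Put $G=(D-z^2)^{-1}$ and $W=z^3B(1-zB)^{-1}$. Then

$$
(1-zB)D-z^2=(1-zB)(1-WG)(D-z^2),
$$

and (2.4) becomes

$$
\prod_\alpha\Big(1-\frac{z^2}{\omega_\alpha^2}\Big)=\prod_j\Big(1-\frac{z^2}{\Omega_j^2}\Big)\prod_\alpha\Big(1-\frac{z^2}{w_\alpha^2}\Big)\det(1-WG). \tag{4.7}
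$$

The matrix $WG$ need not be small, so the last factor cannot be expanded in a series. Its phase can nevertheless be controlled.

*No eigenvalue $\lambda$ of $WG$ lies in $[1,\infty)$.* Otherwise $D-z^2-\sigma W$ would be singular for $\sigma=1/\lambda\in(0,1]$. But

$$
\frac{D-z^2-\sigma W}{z}=\frac Dz-(1-\sigma)z-\sigma\frac{z}{1-zB}.
$$

For real $\beta$ we have ${\rm Im}\,[z/(1-z\beta)]={\rm Im}\,z/|1-z\beta|^2>0$. The right-hand side therefore has a negative definite imaginary part and is invertible.

It follows that $\sum_\lambda\arg(1-\lambda)$, taken with the principal branch, is continuous in $r$. It vanishes as $r\to0$, so (4.7) gives

$$
\Psi-\Psi_0-\Psi_E=-\sum_\lambda\arg(1-\lambda).
$$

In Appendix A we show that $|\arg(1-\lambda)+{\rm Im}\,\lambda|\le\pi|\lambda|^2$ on the whole cut plane. Schur's inequality $\sum|\lambda|^2\le{\rm Tr}\,X^\dagger X$, valid for the eigenvalues of any matrix $X$, then yields

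$$
\big|\Psi-\Psi_0-\Psi_E-{\rm Im\,Tr}\,WG\big|\le\pi\,{\rm Tr}\,(W^\dagger W\,GG^\dagger). \tag{4.8}
$$

*Evaluation of the traces.* The eigenvalues of $W$ on $e_j$ and $\bar e_j$ are $z^3/(\Omega_j-z)$ and $-z^3/(\Omega_j+z)$, and $GG^\dagger=(D^2+r^4)^{-1}$. Hence

$$
{\rm Tr}\,(W^\dagger W\,GG^\dagger)=\sum_j\frac{2r^2(\Omega_j^2+r^2)}{\Omega_j^4+r^4}\Big\langle\frac{r^4}{D^2+r^4}\Big\rangle_j\le5\sum_js_j\nu_j . \tag{4.9}
$$

Here we used $(\Omega^2+r^2)^2\le2(\Omega^4+r^4)$, and $4\mu(\mu+r^2)\le5(\mu^2+r^4)$ for each eigenvalue $\mu$ of $D$. Similarly,

$$
{\rm Tr}\,WG=\sum_j\frac{2z^4}{\Omega_j^2-z^2}\,\langle G\rangle_j .
$$

Because $|\mu-ir^2|\ge(\mu+r^2)/\sqrt2$ for $\mu\ge0$,

$$
\left|\frac{2z^4}{\Omega_j^2-z^2}\right|\le2\sqrt2\,r^2s_j,\qquad
|\langle G\rangle_j-\chi_j|=\left|\Big\langle\frac{z^2}{D(D-z^2)}\Big\rangle_j\right|\le\frac{\sqrt2\,\nu_j}{r^2}.
$$

Replacing $\langle G\rangle_j$ by $\chi_j$ thus costs at most $4\sum_js_j\nu_j$. The imaginary part of $2z^4/(\Omega_j^2-z^2)$ is the bracket in (4.6). Since $5\pi+4<20$, (4.6) follows.

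*Passage to the specific heat.* The function $c(\sqrt\zeta)$ is bounded and analytic for ${\rm Re}\,\zeta\ge0$, and real for $\zeta>0$. Poisson's formula for this half-plane, followed by an integration by parts, gives

$$
c(x)=\int_0^\infty h(y)\arctan\frac{y^2}{x^2}\,dy,\qquad h(y)=-\frac2\pi\frac{d}{dy}{\rm Re}\,c(ye^{i\pi/4}). \tag{4.10}
$$

The weight $h$ is bounded and decays exponentially. We obtain two further identities, the first by multiplying (4.10) by $x^2$ and letting $x\to\infty$, the second by differentiating it:

$$
\int_0^\infty h(y)\,y^2dy=0,\qquad \int_0^\infty h(y)\frac{2x^2y^2}{x^4+y^4}\,dy=x|c'(x)|. \tag{4.11}
$$

By (4.10), $C=\int h(y)\Psi(yt)\,dy$, and likewise for $C_0$ and $C_E$. Moreover, $s_j(yt)\nu_j(yt)\le\max(1,y^6)\,s_j(t)\nu_j(t)$. Integrating (4.6) against $h$, and writing $x_j=\Omega_j/t$, we arrive at the basic estimate

$$
C=C_0+C_E+t^2\sum_j\chi_j\,x_j^3|c'(x_j)|+\Delta,\qquad |\Delta|\le K\sum_js_j(t)\,\nu_j(t). \tag{4.12}
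$$

Here $K=20\int|h(y)|\max(1,y^6)\,dy$ is a pure number. The estimate holds for every $N$ and every temperature. The third term describes the shift $\Omega_j\to\Omega_j(1-\chi_j\Omega_j^2)$ caused by the compliance of the host.

### 4.3 Density of states in two solvable cases

Suppose that the three Cartesian components have the same force constants, $D=D_s\otimes1_3$, and that all $\vec\theta_j$ lie along one axis. Let $\tau_j=M_j\theta_j/\hbar$, where $\theta_j$ is the signed component on this axis. The axial polarization is unaffected. By (2.6), the two circular polarizations contribute

$$
\mathcal N_\pm(\omega)=n_+\!\left(\pm\,{\rm diag}(\tau_j)+\omega D_s^{-1}-\frac1\omega\right). \tag{4.13}
$$

We give $D_s$ the Debye distribution $n_s(w)=(w/\omega_D)^3$ for $w\le\omega_D$. On a cubic lattice of spacing $a$, it is realized by $w(\mathbf k)=\omega_D\max_i|ak_i|/\pi$.

*Uniform fuzziness.* If all $\tau_j=1/\Omega$, then

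$$
\frac{\mathcal N_\pm(\omega)}N=\min\left\{1,\ \frac{(\omega/\omega_D)^3}{(1\mp\omega/\Omega)^{3/2}}\right\},\qquad\omega<\Omega . \tag{4.14}
$$

An entire branch lies below $\Omega$. For $\Omega\ll\omega_D$ it is nearly flat, and its density of states grows as $(\Omega-\omega)^{-5/2}$ until the branch ends, at $\Omega-\omega\simeq\Omega^3/\omega_D^2$. This is the kind of flattening envisaged in [6], but it is located at $\hbar/(M|\vec\theta|)$.

*Cauchy disorder.* Now let the $\tau_j$ be independent, with density $(\gamma/\pi)/[(\tau-\tau_0)^2+\gamma^2]$. Lloyd's argument [13] applies to (4.13). For Hermitian $H$ and ${\rm Im}\,\zeta>0$, the function ${\rm Tr}\,(H+{\rm diag}(\tau_j)-\zeta)^{-1}$ is bounded and analytic in each half-plane ${\rm Im}\,\tau_j\le0$. Its average is therefore its value at $\tau_j=\tau_0-i\gamma$. Consequently, the mean eigenvalue distribution is that of $H$ convolved with the Cauchy law. With $\tau_\pm=\pm\tau_0+i\gamma$, this gives

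$$
\frac{\overline{\mathcal N_\pm(\omega)}}N=-\frac1\pi\int dn_s(w)\,\arg\Big(1-\omega\tau_\pm-\frac{\omega^2}{w^2}\Big).
$$

We differentiate and put $m_\pm=(1-\omega\tau_\pm)^{-1}$. The exact mean density of states per site is

$$
g(\omega)=n_s'(\omega)+\frac1\pi\sum_\pm{\rm Im}\Big[\tau_\pm m_\pm+\omega\,m_\pm(1+m_\pm)\,\mathcal G\big(\omega\sqrt{m_\pm}\big)\Big], \tag{4.15}
$$

where, with principal branches,

$$
\mathcal G(q)=\int\frac{dn_s(w)}{w^2-q^2}=\frac3{\omega_D^2}\left[1+\frac{q}{2\omega_D}\ln\frac{q-\omega_D}{q+\omega_D}\right].
$$

## 5 Reduced specific heat, boson peak and linear term

### 5.1 The Debye–Einstein law

Let the host be rigid, and put $\varepsilon=t/\omega_*=e^{-L}$ with $L\ge1$. From (3.1),

$$
\nu_j(t)\le t^2\chi_j\le\varepsilon^2,\qquad
\sum_j\nu_j(t)\le{\rm Tr}\frac{t^4}{D(D+t^2)}\le\frac{3N}{\omega_*^3}\int_0^\infty\frac{t^4\,dw}{w^2+t^2}=\frac{3\pi}2N\varepsilon^3 . \tag{5.1}
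$$

We use the first bound at sites with a low resonance frequency and the second at the others. If $x_j\le L$, then $c(x_j)\ge\varepsilon$ by (4.2), so $s_j\nu_j\le\varepsilon\,c(x_j)$. If $x_j>L$, then $s_j\le L^{-2}$. Therefore

$$
|\Delta|\le K\Big(\varepsilon\,C_E+\frac{3\pi}{2L^2}N\varepsilon^3\Big).
$$

The third term of (4.12) is at most $\varepsilon^2\sum_jx_j^3c(x_j)$. Sites with $x_j\le2L$ contribute at most $8L^3\varepsilon^2C_E$ to it. Since $x^3c(x)\le\text{const}\cdot e^{-3x/4}$, the remaining sites contribute at most $\text{const}\cdot N\varepsilon^{7/2}$. Each of $\varepsilon$, $L^3\varepsilon^2$ and $\varepsilon^{1/2}$ is $O(L^{-2})$. We conclude that, *for every rigid host, every $N$ and every field $\vec\theta_j$,*

$$
|C-C_0-C_E|\le\frac{K'}{\ln^2(\omega_*/t)}\left[C_E+N\Big(\frac t{\omega_*}\Big)^3\right], \tag{5.2}
$$

with a pure number $K'$. Debye's law for the host gives $C_0\sim C_D=\frac{12\pi^4}5N(t/\omega_D)^3$, so (5.2) proves (1.1).

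*The rate is optimal.* In the uniform model (4.14), for $\omega\le\Omega/2$ and $\Omega\le\omega_D$,

$$
\frac{\mathcal N(\omega)}N\ge\Big(\frac\omega{\omega_D}\Big)^3\Big(3+\frac{15\,\omega^2}{4\,\Omega^2}\Big).
$$

Choose $\Omega=4Lt$. Then (4.1) gives

$$
\frac CN\ge\Big(\frac t{\omega_D}\Big)^3\int_0^{2L}\Big(3x^3+\frac{15x^5}{64L^2}\Big)|c'(x)|\,dx .
$$

The first term reproduces $C_0/N$ up to a relative error that is exponentially small in $L$. Also, $C_E/N=c(4L)=O(L^2\varepsilon^4)$. Hence $C/(C_0+C_E)-1\ge\text{const}/L^2$ for large $L$.

Let $F(\Omega)=\lim\mathcal N_E(\Omega)/N$. We have

$$
c(1)F(t)\le\frac{C_E}N=\int_0^\infty F(xt)\,|c'(x)|\,dx .
$$

By (1.1) and dominated convergence, *the fuzzy crystal retains the Debye law of its host as $T\to0$ if and only if $F(\Omega)=o(\Omega^3)$.*

### 5.2 The boson peak

Let a fraction $f$ of the sites have $\Omega_j=\Omega$, with arbitrary positions and orientations, and let the other sites be commutative. Put $\Lambda=f(\omega_D/\Omega)^3$ and $x=\Omega/t$. As $\Omega/\omega_D\to0$, (1.1) gives

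$$
\frac C{C_D}=\left[1+\frac{5\Lambda}{12\pi^4}\,x^3c(x)\right](1+o(1)), \tag{5.3}
$$

uniformly in $f$ and in $x\ge1$.

The derivative of $\ln(x^3c)$ with respect to $\ln x$ is $5-x\coth(x/2)$, which decreases strictly. Thus $x^3c$ has a single maximum, at the familiar Einstein value $x=4.928$, where it equals $21.35$. If $\Lambda$ stays bounded away from zero, the maximum of $C/T^3$ over $0<t\le\Omega$ is asymptotically at

$$
k_BT_{\rm peak}=\frac{\hbar^2}{4.928\,M|\vec\theta|},\qquad
\frac{C}{C_D}\bigg|_{\rm peak}=1+0.0913\,\Lambda . \tag{5.4}
$$

If $\Lambda\to0$, the excess disappears. To leading order, the position of the peak does not depend on the force constants or on the arrangement of the fuzzy sites.

The peak reflects an actual accumulation of modes. Every step from (4.10) to (5.2) remains valid with $c(x)$ replaced by $e^{-x}$, and this controls the Laplace transform of the density of states. Pointwise convergence of the Laplace transforms of positive measures implies convergence of their distribution functions at continuity points [15]. At fixed $\Lambda$ we therefore have

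$$
\Big(\frac{\omega_D}\Omega\Big)^3\,\frac{\mathcal N(y\Omega)}N\ \longrightarrow\
\begin{cases}3y^3,&y<1,\\ 3y^3+\Lambda,&y>1.\end{cases} \tag{5.5}
$$

As an indication of scale, take $T_{\rm peak}=11.2$ K for a-GeO$_2$ from [6], with one formula unit per motif. Then (5.4) gives $\Omega\approx7.2\times10^{12}\ {\rm s}^{-1}$ and $|\vec\theta|\approx8\times10^{-23}\ {\rm m}^2$. The frequency is close to the fitted value $7.3\times10^{12}\ {\rm s}^{-1}$ of [6], but the noncommutativity needed to produce it is about a hundred times larger.

### 5.3 The linear term

Let the vectors $M_j\vec\theta_j$ be random, with a common rotation-invariant distribution and arbitrary correlations between sites. Suppose that the distribution function of $\Omega_j$ satisfies

$$
F(\Omega)=\rho_1\Omega+\rho_3\Omega^3+O(\Omega^4). \tag{5.6}
$$

For example, the isotropic Cauchy density $\gamma/[\pi^2(\gamma^2+|\vec\tau|^2)^2]$ for $\vec\tau=M\vec\theta/\hbar$ has this form, with $\rho_1=4\gamma/\pi$.

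At fixed $\Omega_j$, the average of $e_je_j^\dagger$ is one third of the projector on site $j$. Since $F(\Omega)\le\text{const}\cdot\Omega$, we have $\overline{s_j(t)}=O(t)$. Then (4.12) and (5.1) give

$$
\overline{|\Delta|}\le K\,\overline{s_j(t)}\cdot\frac13{\rm Tr}\frac{t^4}{D(D+t^2)}=O(Nt^4).
$$

For the other terms we use $\int_0^\infty c\,dx=\pi^2/3$ and $\int_0^\infty x^3|c'|\,dx=4\pi^4/5$. With $\chi={\rm Tr}\,D^{-1}/3N$, integration by parts gives

$$
\frac{\overline{C_E}}N=\frac{\pi^2}3\rho_1t+\frac{4\pi^4}5\rho_3t^3+O(t^4),\qquad
\frac{t^2}N\,\overline{\sum_j\chi_jx_j^3|c'(x_j)|}=\frac{4\pi^4}5\chi\rho_1t^3+O(t^4).
$$

Thus, *for every rigid host,*

$$
\frac{\overline C-C_0}N=\frac{\pi^2}3\rho_1\,t+\frac{4\pi^4}5\big(\rho_3+\chi\rho_1\big)\,t^3+O(t^4). \tag{5.7}
$$

The linear coefficient does not depend on the host. The positive term $\chi\rho_1$ comes from the coupling to the host, and would be missed by simply adding Debye and Einstein terms.

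The solvable model provides an independent check. There $\chi_j$ and $\nu_j$ do not depend on the orientation, so (5.7) applies with

$$
\rho_1=\frac{2\gamma}\pi,\qquad \rho_3=\rho_1\Big(\tau_0^2-\frac{\gamma^2}3\Big),\qquad \chi=\frac3{\omega_D^2}.
$$

Expanding (4.15) directly, with $\mathcal G(q)=\chi+3\pi iq/(2\omega_D^3)+O(q^2)$, we find

$$
g(\omega)=\rho_1+3\Big(\frac3{\omega_D^3}+\rho_3+\chi\rho_1\Big)\omega^2+O(\omega^3),
$$

in agreement with (5.7).

The same model shows the peak and the linear term together. Take $\Omega=1/\tau_0\ll\omega_D$. As $\gamma/\tau_0\to0$, $\overline{C_E}/N$ tends to $c(\Omega/t)$, locally uniformly in $t/\Omega$. For small $\gamma/\tau_0$ the maximum of $C/T^3$ therefore survives as a local maximum, while (5.7) makes $C/T^3$ rise again as $T\to0$. This is the profile observed in glasses.

## 6 Discussion and outlook

We have shown that each fuzzy site adds one oscillator of frequency $\hbar/(M_j|\vec\theta_j|)$ to the low-temperature specific heat of a rigid solid, with an error bound that holds for every arrangement and strength of the noncommutativity. The proposal of [6, 7] that noncommuting coordinates can produce a boson peak is thereby established, although in a different regime and at a different frequency. With a broad distribution of $\vec\theta$, the same Hamiltonian also produces the linear term, which [6] left to a separate mechanism.

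The results have three limitations. First, the constants $K$ and $K'$ are large and have not been optimized. Eq. (5.4) is thus asymptotic, our bounds do not certify its accuracy at the ratio $\Omega/\omega_D$ of a particular glass, and we have made no fit to data. Second, the distribution $F$ is an input. Since the excess specific heat determines essentially only $F$, calorimetry alone cannot distinguish noncommutativity from other local oscillators. Third, the model is harmonic, so it cannot describe the saturation and echo phenomena associated with tunneling systems.

Sound propagation should offer a more selective test. By (2.4), a fuzzy site responds to the two circular polarizations with the effective masses $M_j/(1\mp\omega/\Omega_j)$. Its coupling to sound therefore contains no further parameter once $\vec\theta_j$ is given. The resulting attenuation and thermal conductivity remain to be calculated.

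## Appendix A. A bound on the phase

We prove that

$$
|\arg(1-\lambda)+{\rm Im}\,\lambda|\le\pi|\lambda|^2\qquad\text{for }\lambda\notin[1,\infty).
$$

For $|\lambda|\le3/4$, the series of the logarithm bounds the left-hand side by $|\lambda|^2/[2(1-|\lambda|)]\le2|\lambda|^2$.

For larger $|\lambda|$, note that the two terms on the left have opposite signs, so their sum is bounded by the larger modulus. If $3/4<|\lambda|<1$, this is at most $\pi/2<\pi|\lambda|^2$. If $|\lambda|\ge1$, it is at most $\max(\pi,|\lambda|)\le\pi|\lambda|^2$.
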